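\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm}
\newtheorem{THM}{Theorem}
\newtheorem{lem}[THM]{Lemma}
\newtheorem{prop}[THM]{Proposition}
\newtheorem{cor}[THM]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[THM]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}_{\!p}}
\newcommand{\dual}{\sharp}
\newcommand{\St}{\mathcal{P}}

\begin{document}
\title{A Short Proof of the Torsion-Free Milnor-Moore Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite $q$-connected CW complex of dimension $n$, and let $R$ be
a subring of $\Q$ in which $2$ and all primes less than $n/q$ are units.
Scott proved that $H_{*}(\Omega X;R)$ modulo torsion is the universal
enveloping algebra of its primitive elements.
We give a short proof that uses no Lie model, no spectral sequence and no
structure theorem for Hopf algebras.
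A deformation of the diagonal of $X$ into the fat wedge shows that $k$th powers
in the reduced cohomology of $\Omega X$ are divisible by $k!$, and a triangular
matrix turns this divisibility into the theorem.
We also recover Scott's results on differential Lie algebras and on the
Hurewicz homomorphism.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $X$ be a simply-connected pointed space and $\Omega X$ its space of Moore
loops.
Milnor and Moore~\cite{milnor-moore} showed that the Hopf algebra
$H_{*}(\Omega X;\Q)$ can be rebuilt from its primitive elements, as their
universal enveloping algebra.
For a finite complex, Halperin~\cite{halperin} showed that only the small
primes need be inverted, as long as the loop space homology is then
torsion-free.
Scott~\cite{scott} removed this last assumption by dividing out the torsion.
To state his result, fix a subring $R\subset\Q$ containing $1/2$, and let
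$\rho(R)\leq\infty$ be the smallest prime that is not a unit of $R$.
Write $FM$ for the quotient of a graded $R$-module $M$ by its torsion
submodule.
The purpose of this paper is to give a short proof of the following theorem.

\begin{THM}[Scott]\label{thm:main}
Let $X$ be a finite $q$-connected CW complex of dimension $n$, where $q\geq 1$,
and let $P$ be the Lie algebra of primitive elements of $FH_{*}(\Omega X;R)$.
If $\rho(R)\geq n/q$, then the natural map $UP\rightarrow FH_{*}(\Omega X;R)$
is an isomorphism of Hopf algebras.
\end{THM}

Certain two-cones had been treated earlier by Popescu~\cite{popescu}.
Scott's proof, the only one we know of in the general case, has three
substantial inputs.
Anick's theorem~\cite{anick} replaces the chains on $\Omega X$ by the
enveloping algebra of a differential Lie algebra $L$.
The results of~\cite{scott-bss} provide divided powers throughout the Bockstein
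spectral sequence of the dual of $UL$.
Finally, the structure theory of Andr\'e~\cite{andre} and
Sj\"odin~\cite{sjodin} is lifted from $\Fp$ to $\Z_{(p)}$.
The argument passes through an algebraic statement of independent interest.

\begin{THM}[Scott]\label{thm:lie}
If $L$ is a differential Lie algebra that is connected, $R$-free and of finite
type, and $P$ is the Lie algebra of primitive elements of $FH(UL)$, then the
natural map $UP\rightarrow FH(UL)$ is an isomorphism of Hopf algebras.
\end{THM}

We use none of the three inputs.
Theorems~\ref{thm:main} and~\ref{thm:lie} are deduced in
Section~\ref{sec:free}, independently of each other, from a criterion involving
only the multiplication in the dual algebra $H^{\dual}$.

\begin{THM}[cf.~\cite{andre,scott,sjodin}]\label{thm:criterion}
Let $H$ be a connected, cocommutative, $R$-free Hopf algebra of finite type,
with Lie algebra of primitive elements $P$.
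The following are equivalent.
\begin{enumerate}
\item[(a)] The natural map $UP\rightarrow H$ is an isomorphism of Hopf
algebras.
\item[(b)] $P$ generates $H$ as an algebra.
\item[(c)] $a^{k}\in k!\,H^{\dual}$ for all $k\geq 1$ and all $a\in H^{\dual}$
of positive even degree.
\end{enumerate}
\end{THM}

Condition (c) says that $H^{\dual}$ has divided powers, so the equivalence of
(a) and (c) is a form of Scott's torsion-free Andr\'e-Sj\"odin theorem.
We prove it from the definitions in Section~\ref{sec:criterion}.
The idea of pairing two families of monomials triangularly is taken from
Sj\"odin's argument, as presented in~\cite[Section 5]{scott}.
In the absence of torsion this pairing turns out to be all that is needed.
The proof does not assume the rational Milnor-Moore theorem or the
Poincar\'e-Birkhoff-Witt theorem.

Our main observation is that, for $H=FH_{*}(\Omega X;R)$, condition (c) follows
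by elementary arithmetic from the vanishing of $p$th powers in
$\tilde{H}^{*}(\Omega X;\Fp)$ for $p\geq n/q$.
This vanishing was suggested by McGibbon and
Wilkerson~\cite{mcgibbon-wilkerson} and proved by Anick~\cite[9.1]{anick} from
his Lie model.
F\'elix, Halperin and Thomas~\cite[2.9]{fht-serre} reproved it with Steenrod
operations in the Serre spectral sequence, and Menichi~\cite{menichi} with
Steenrod operations in the Eilenberg-Moore spectral sequence.
We prove it directly in Proposition~\ref{prop:powers}.
Our argument can be read as a geometric form of that of~\cite{fht-serre}.
In place of the spectral sequence it uses an equivariant version of the
deformation by which G.~W.~Whitehead describes Lusternik-Schnirelmann
category~\cite[Chapter X]{whitehead}.

Scott also compares $P$ with the homotopy Lie algebra.
This comparison is a rational matter, and we include it for completeness.

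\begin{THM}[Scott]\label{thm:hurewicz}
In the situation of Theorem~\ref{thm:main}, the Hurewicz homomorphism induces
an injection $F(\pi_{*}(\Omega X)\otimes R)\rightarrow P$ whose cokernel is a
torsion module.
\end{THM}

\begin{cor}[Scott]
If in addition $\pi_{*}(\Omega X)\otimes\Q$ has finite total dimension, then
the $R$-algebra $FH_{*}(\Omega X;R)$ is finitely generated.
\end{cor}

\begin{proof}
Theorem~\ref{thm:hurewicz} shows that the free module $P$ has a finite basis,
and Theorem~\ref{thm:main} shows that this basis generates the algebra.
\end{proof}

\section{Review}\label{sec:review}

\subsection{Notation and Conventions}

Modules are graded, elements are homogeneous, and the Koszul sign rule is in
force.
We write $M^{\dual}$ for the graded dual of $M$, and $\langle a,x\rangle$ for
the value of $a\in M^{\dual}$ on $x\in M$.
Since $R$ is a domain, $a$ is divisible by a non-zero $r\in R$ exactly when all
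its values are.

An element $x$ of a Hopf algebra $H$ is \emph{primitive} if
$\Delta x=x\otimes 1+1\otimes x$.
The primitive elements form a Lie algebra $P$ under the commutator.
Its enveloping algebra $UP$ is the tensor algebra on $P$ modulo the relations
$xy-(-1)^{\deg x\deg y}yx=[x,y]$.
The \emph{natural map} $UP\rightarrow H$ is the algebra morphism extending the
inclusion of $P$.
It takes primitive generators to primitive elements, so it is a morphism of
Hopf algebras.

Let $C$ be either $C_{*}(\Omega X;R)$ or $UL$, with $X$ and $L$ as in the
introduction.
We recall the standard facts that make $FH(C)$ a Hopf algebra.
The complex $C$ is $R$-free, its homology is connected and of finite type, and
the K\"unneth map $H(C)\otimes H(C)\rightarrow H(C\otimes C)$ becomes an
isomorphism on dividing out torsion.
Thus the product and diagonal of $C$ make $FH(C)$ a connected, cocommutative,
$R$-free Hopf algebra of finite type.
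Evaluation of cocycles on cycles gives a map
\begin{equation}\label{eq:ev}
	H(C^{\dual})\longrightarrow H(C)^{\dual}=(FH(C))^{\dual}.
\end{equation}
It is surjective by the universal coefficient theorem.
It is multiplicative because both products are dual to the diagonal of $C$.

Spaces are compactly generated, and the base point of a CW complex is a vertex.
We write $Y_{+}$ for $Y$ with a disjoint base point added.

\subsection{Steenrod's reduced powers}\label{sec:steenrod}

Let $p$ be an odd prime, and take coefficients in $\Fp$.
The operation $\St^{m}$ commutes with connecting homomorphisms, and
$\St^{m}u=u^{p}$ if $\deg u=2m$.
We shall also use its definition; see~\cite[Chapter VII]{steenrod-epstein}
or~\cite[Section 4.L]{hatcher}.

Let $\pi$ be the cyclic group of order $p$, acting on $p$-fold products by
permuting the factors cyclically.
Let $E\pi$ be a contractible free $\pi$-CW complex with finite skeleta, and put
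$B\pi=E\pi/\pi$.
For a space $Z$ of the pointed homotopy type of a CW complex, the diagonal of
$Z$ induces
\[
	d:B\pi_{+}\wedge Z\longrightarrow E\pi_{+}\wedge_{\pi}Z^{\wedge p}.
\]
Each $v\in\tilde{H}^{j}(Z)$ has an external power, a class $\lambda(v)$ of
degree $pj$ on the target of $d$.
The reduced powers of $v$ are defined, up to non-zero scalars, as K\"unneth
components of $d^{*}\lambda(v)$.
In particular, if $j=2m+1$, then the component of $d^{*}\lambda(v)$ in
$H^{p-1}(B\pi)\otimes\tilde{H}^{2mp+1}(Z)$ is
\begin{equation}\label{eq:steenrod}
	\omega\otimes\St^{m}v,\qquad\text{with } 0\neq\omega\in H^{p-1}(B\pi).
\end{equation}

\section{Homology of $\Omega X$ and $UL$ modulo torsion}\label{sec:free}

This section derives Theorems~\ref{thm:main} and~\ref{thm:lie} from
Theorem~\ref{thm:criterion}.
All of the topology is in the following proposition.

\begin{prop}[Anick]\label{prop:powers}
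Let $X$ be a finite $q$-connected CW complex of dimension $n$, where $q\geq 1$,
and let $p$ be an odd prime with $n\leq pq$.
Then $u^{p}=0$ for all $u\in H^{2m}(\Omega X;\Fp)$, $m\geq 1$.
\end{prop}

\begin{proof}
Let $T\subset X^{p}$ be the fat wedge, the set of points having at least one
coordinate at the base point.
The pair $(X^{p},T)$ is $(p(q+1)-1)$-connected.
Indeed, up to pointed homotopy equivalence the $q$-skeleton of $X$ is a point,
and then every cell of $X^{p}$ outside $T$ has dimension at least $p(q+1)$.

Let $W$ be the $(p-1)$-skeleton of $E\pi$, and let $\pi$ act trivially on $X$.
Then $W\times X$ is a free $\pi$-CW complex of dimension at most
\[
	p-1+n\leq p(q+1)-1.
\]
Compressing one orbit of cells at a time, we obtain an equivariant homotopy
$h_{t}:W\times X\rightarrow X^{p}$, stationary on $W\times\{*\}$, such that
\[
	h_{0}(w,x)=(x,\ldots,x)\qquad\text{and}\qquad h_{1}(W\times X)\subset T.
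\]

Let $E$ be the contractible space of Moore paths in $X$ that start at the base
point, and put $Z=E/\Omega X$.
The pair $(E,\Omega X)$ has the homotopy type of a CW pair~\cite{milnor}, so
Section~\ref{sec:steenrod} applies to $Z$, and the connecting homomorphism is
an isomorphism
$\delta:\tilde{H}^{*}(\Omega X;\Fp)\rightarrow\tilde{H}^{*+1}(Z;\Fp)$.

Take $w\in W$, $t\in[0,1]$, and a path $\gamma\in E$ with end point $x$.
For $1\leq i\leq p$, let $\gamma_{i}\in E$ be $\gamma$ followed by the $i$th
coordinate of the path $s\mapsto h_{s}(w,x)$, $0\leq s\leq t$.
If $\gamma$ is a loop, then so is every $\gamma_{i}$.
Therefore
\[
	g_{t}(w,\gamma)=\gamma_{1}\wedge\cdots\wedge\gamma_{p}
\]
defines an equivariant pointed homotopy
$g_{t}:W_{+}\wedge Z\rightarrow Z^{\wedge p}$.
For $t=0$, every $\gamma_{i}$ equals $\gamma$.
For $t=1$, some $\gamma_{i}$ is a loop, because $h_{1}(w,x)\in T$; so $g_{1}$
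is constant.
Passing to orbits, $[w,z]\mapsto[w,g_{t}(w,z)]$ is a null-homotopy of the
restriction of $d$ to $(W/\pi)_{+}\wedge Z$.

Now $W/\pi$ is the $(p-1)$-skeleton of $B\pi$, so the class $\omega$
in~\eqref{eq:steenrod} remains non-zero on it.
Hence $\St^{m}v=0$ for every $v\in\tilde{H}^{2m+1}(Z;\Fp)$.
Taking $v=\delta u$ gives $\delta(u^{p})=\delta\St^{m}u=\St^{m}\delta u=0$, and
so $u^{p}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify condition (c) of Theorem~\ref{thm:criterion} for
$H=FH_{*}(\Omega X;R)$.
Let $p$ be a prime that is not a unit of $R$.
Then $p$ is odd, $n\leq pq$, and $R/pR=\Fp$.
Let $\nu(k)$ be the exponent of $p$ in $k!$.
It suffices to show, for each such $p$, that $p^{\nu(k)}$ divides $a^{k}$ for
all $a\in H^{\dual}$ of positive even degree.

Lift $a$ through~\eqref{eq:ev} to a class $u\in H^{*}(\Omega X;R)$.
By Proposition~\ref{prop:powers}, $u^{p}$ reduces to zero modulo $p$, so it is
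divisible by $p$ by the long exact coefficient sequence.
Hence $a^{p}=pb$, where $b\in H^{\dual}$ again has positive even degree.

We now use induction on $k$, for all $a$ at once.
If $k<p$, then $\nu(k)=0$.
Otherwise write $k=pl+r$ with $0\leq r<p$.
Then
\[
	a^{k}=p^{l}\,b^{l}a^{r}\qquad\text{and}\qquad\nu(k)=l+\nu(l),
\]
and $p^{\nu(l)}$ divides $b^{l}$ because $l<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Let $a\in(FH(UL))^{\dual}$ have positive even degree.
By~\eqref{eq:ev} it is represented by a cocycle $f\in(UL)^{\dual}$, and the
values of $a^{k}$ are the values of $f^{k}$ on cycles.
Since $UL$ is generated by primitive elements, these are divisible by $k!$, by
the implication (b)$\Rightarrow$(c) of Theorem~\ref{thm:criterion}.
Thus $FH(UL)$ satisfies (c), and hence (a).
\end{proof}

\begin{ex}
The space $X=\Sigma\mathbf{C}P^{p}$, which shows that
Proposition~\ref{prop:powers} is sharp (see~\cite{menichi}), does the same for
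Theorem~\ref{thm:main}.
Take $p$ odd and $R=\Z_{(p)}$, so that $q=2$ and $n=q\rho(R)+1$.
The inclusion $\mathbf{C}P^{p}\rightarrow\Omega X$ has a left homotopy inverse
after suspension, so the standard generator of $H^{2}(\mathbf{C}P^{p};R)$
extends to a class $u$ on $\Omega X$.
Then $u^{p}$ takes the value $1$ on the image of the fundamental class of
$\mathbf{C}P^{p}$.
Thus (c) fails, and $FH_{*}(\Omega X;R)$ is not generated by its primitive
elements.
\end{ex}

\section{The Hurewicz homomorphism}\label{sec:hurewicz}

Here we use the Cartan-Serre theorem (see~\cite{fht-book}): for a
simply-connected space $X$, the Hurewicz homomorphism carries
$\pi_{*}(\Omega X)\otimes\Q$ isomorphically onto the primitive subspace of
$H_{*}(\Omega X;\Q)$.

\begin{proof}[Proof of Theorem~\ref{thm:hurewicz}]
Spherical classes are primitive, so the Hurewicz homomorphism induces a map
$F(\pi_{*}(\Omega X)\otimes R)\rightarrow P$.
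Tensoring with $\Q$ preserves kernels, so $P\otimes\Q$ is the primitive
subspace of $H_{*}(\Omega X;\Q)$.
Our map is therefore a rational isomorphism, and its kernel and cokernel are
torsion modules.
The kernel lies in a torsion-free module, so it is zero.
\end{proof}

\section{A divisibility criterion for enveloping algebras}
\label{sec:criterion}

It remains to prove Theorem~\ref{thm:criterion}.
Let $H$ and $P$ be as in its statement.
Both non-trivial implications come from one standard formula.

\begin{lem}\label{lem:pairing}
Let $y_{1},\ldots,y_{l}\in P$, and let $f_{1},\ldots,f_{k}\in H^{\dual}$ have
positive degree.
For $S\subset\{1,\ldots,l\}$, let $y_{S}$ be the product of the $y_{j}$,
$j\in S$, in increasing order of $j$.
Then
\[
	\langle f_{1}\cdots f_{k},\,y_{1}\cdots y_{l}\rangle
	=\sum_{(S_{1},\ldots,S_{k})}\pm
	\langle f_{1},y_{S_{1}}\rangle\cdots\langle f_{k},y_{S_{k}}\rangle .
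\]
The sum is over the ordered partitions of $\{1,\ldots,l\}$ into $k$ non-empty
blocks, and the sign is the Koszul sign of the rearrangement of the symbols
$f_{i}$, $y_{j}$.
\end{lem}

\begin{proof}
The $k$-fold product in $H^{\dual}$ is dual to the iterated diagonal
$H\rightarrow H^{\otimes k}$.
This is an algebra morphism, and it sends $y_{j}$ to the sum of the $k$ tensors
$1\otimes\cdots\otimes y_{j}\otimes\cdots\otimes 1$.
Multiply out and evaluate $f_{1}\otimes\cdots\otimes f_{k}$.
Terms with an empty block vanish because $\langle f_{i},1\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Clearly (a) implies (b).

(b)$\Rightarrow$(c).
Take $f_{1}=\cdots=f_{k}=a$ in Lemma~\ref{lem:pairing}.
The symmetric group on $k$ letters acts freely on the ordered partitions by
permuting the blocks.
In a non-zero term every $y_{S_{i}}$ has even degree, so the terms in an orbit
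are equal, signs included.
Hence $k!$ divides the value of $a^{k}$ on each product of primitive elements,
and these products span $H$.

(c)$\Rightarrow$(a).
The map $x\mapsto\Delta x-x\otimes 1-1\otimes x$ embeds $H/P$ in $H\otimes H$.
So $H/P$ is free, and $P$ is a direct summand of $H$.
Choose a basis $x_{1},x_{2},\ldots$ of $P$, and elements $a_{i}\in H^{\dual}$
with $\langle a_{i},x_{j}\rangle=\delta_{ij}$.
They all have positive degree.

Let $\alpha=(\alpha_{1},\alpha_{2},\ldots)$ range over the finitely supported
sequences of non-negative integers with $\alpha_{i}\leq 1$ whenever $x_{i}$ has
odd degree.
Put
\[
	x^{\alpha}=x_{1}^{\alpha_{1}}x_{2}^{\alpha_{2}}\cdots,\quad
	a^{\alpha}=a_{1}^{\alpha_{1}}a_{2}^{\alpha_{2}}\cdots,\quad
	\alpha!=\prod_{i}\alpha_{i}!,\quad
	|\alpha|=\sum_{i}\alpha_{i}.
\]
By (c), $a^{\alpha}/\alpha!$ belongs to $H^{\dual}$.
Let $M$ be the free module on symbols $e_{\alpha}$ of degree
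$\sum_{i}\alpha_{i}\deg x_{i}$; it has finite type.
Consider the linear maps
\[
	M\xrightarrow{\ \sigma\ }UP\xrightarrow{\ \iota\ }H
	\xrightarrow{\ \tau\ }M,
\]
where $\iota$ is the natural map, $\sigma(e_{\alpha})=x^{\alpha}$, and
$\tau(y)=\sum_{\alpha}\langle a^{\alpha}/\alpha!,\,y\rangle\,e_{\alpha}$.

\emph{The map $\sigma$ is surjective.}
In $UP$ we have $x_{i}x_{j}=\pm x_{j}x_{i}+[x_{i},x_{j}]$, and
$x_{i}^{2}=\frac{1}{2}[x_{i},x_{i}]$ if $x_{i}$ has odd degree.
So modulo shorter words, each word in the $x_{i}$ is zero or some
$\pm x^{\alpha}$.
The claim follows by induction on length.

\emph{The map $\tau$ is injective.}
Let $I$ be the part of $H^{\dual}\otimes\Q$ of positive degree.
An element of $H\otimes\Q$ of positive degree that is annihilated by $I\cdot I$
is primitive, and so lies in $P\otimes\Q$.
If it is also annihilated by every $a_{i}$, it is zero.
As $I$ has finite type, it is therefore spanned by $I\cdot I$ and the $a_{i}$.
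By induction on degree, the $a_{i}$ generate the algebra $H^{\dual}\otimes\Q$.
This algebra is graded commutative, so the $a^{\alpha}$ span it, and no
non-zero element of $H$ is annihilated by all of them.

\emph{The composite $\tau\iota\sigma$ is bijective.}
Compute $\langle a^{\alpha},x^{\beta}\rangle$ by Lemma~\ref{lem:pairing}.
If $|\alpha|>|\beta|$, there are no partitions, and the value is zero.
If $|\alpha|=|\beta|$, all blocks are singletons, and a non-zero term must
match each factor $a_{i}$ with a factor $x_{i}$.
This forces $\alpha=\beta$, and there are then $\alpha!$ such terms, each equal
to $\pm 1$.
They have the same sign, since only factors of even degree are repeated.
Thus, in each degree, if the sequences are listed in order of increasing
$|\alpha|$, the matrix
$\bigl(\langle a^{\alpha}/\alpha!,\,x^{\beta}\rangle\bigr)$ of
$\tau\iota\sigma$ is triangular with diagonal entries $\pm 1$.
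It is therefore invertible over $R$.

The three claims show that $\sigma$ and $\tau$ are bijective, and hence so
is~$\iota$.
\end{proof}

The proofs of Theorems~\ref{thm:lie} and~\ref{thm:criterion} remain valid over
any principal ideal domain of characteristic zero containing $1/2$, with its
field of fractions in place of $\Q$.

\end{document}
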